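\documentclass{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\ini}{ini}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\vB}{\mathbf B}
\newcommand{\vE}{\mathbf E}
\newcommand{\vH}{\mathbf H}
\newcommand{\vM}{\mathbf M}
\newcommand{\vO}{\mathbf O}
\newcommand{\vP}{\mathbf P}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}

\begin{document}

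\title{The eighteen limit varieties of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-finitely based variety is a \textit{limit variety} if each of its proper subvarieties is finitely based.
Fourteen limit varieties of aperiodic monoids are known, and Gusev and Sapir have shown that any further example must satisfy the identities $xtx\approx x^2tx\approx xtx^2$ and $(xy)^2\approx x^2y^2$.
We settle this last case by proving that exactly four limit varieties satisfy these identities.
They are new, finitely generated, and form two dual pairs.
Hence there are exactly eighteen limit varieties of aperiodic monoids.

As a consequence, it is decidable whether a finite aperiodic monoid generates a hereditarily finitely based variety.
\end{abstract}

\keywords{Monoid, aperiodic monoid, variety, hereditarily finitely based variety, limit variety, finite basis problem.}

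\subjclass[2020]{20M07}

\maketitle

\section{Introduction}

A variety of algebras is \textit{finitely based} (FB) when finitely many identities suffice to define it, and \textit{non-finitely based} (NFB) when they do not.
Perkins~\cite{Perkins} showed that even a finite monoid can generate an NFB variety.
A variety all of whose subvarieties are FB is called \textit{hereditarily finitely based} (HFB), and a minimal NFB variety is called a \textit{limit variety}.
Zorn's lemma places a limit variety below every NFB variety.
A list of the limit varieties in some class of algebras therefore describes the HFB varieties of that class by forbidden subvarieties.

For arbitrary monoids such a list is out of reach.
Kozhevnikov~\cite{Kozhevnikov} proved that there are uncountably many limit varieties of periodic groups, and an explicit limit variety of groups was announced only very recently~\cite{Gao-Zhou}.
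Research has thus concentrated on \textit{aperiodic} monoids, those having no non-trivial subgroups.
Jackson~\cite{Jackson} found the first two limit varieties of aperiodic monoids, and Lee~\cite{Lee} proved that there are no others when idempotents are central.
A third example is due to Zhang and Luo~\cite{Zhang-Luo}.
Two dual pairs were then found by Gusev~\cite{Gusev-20} and by Gusev and Sapir~\cite{GS-22}, which completed the classification for monoids with commuting idempotents~\cite{Gusev-21} and for $J$-trivial monoids~\cite{GS-22}.
Gusev, Li and Zhang \cite[Theorem~5.11]{GLZ} proved that
$$
\vP=\var\{xsxt\approx xsxtx\}
$$
has exactly two limit subvarieties, which together with their duals gave four more examples.
Sapir~\cite{Sapir-23} added another dual pair.

Finally, Gusev and Sapir~\cite{GS-25} found a fourteenth example and proved that every other limit variety of aperiodic monoids lies in
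$$
\vH=\var\{xtx\approx x^2tx\approx xtx^2,\ (xy)^2\approx x^2y^2\}.
$$
This is the join of the variety $\vB$ of all idempotent monoids and the variety generated by the three-element monoid $\{1,a,0\}$ with $a^2=0$.
They showed that certain subvarieties of $\vH$ are HFB, but left open whether $\vH$ contains any limit variety.
The related classification of minimal non-Cross varieties of aperiodic monoids has since been completed by Gusev~\cite{Gusev-26}.

In this article we determine the limit subvarieties of $\vH$ (Theorem~\ref{T: H}).
There are exactly four.
They are generated by the syntactic monoids of the regular languages
\begin{align*}
L_1&=\{a,b,c,e\}^\ast\, e\,a^+b\,\{a,b,c\}^\ast\, s_1e^\ast s_2b^\ast s_3c^\ast,\\
L_2&=\{a,b,e\}^\ast\, e\,b\,\{a,b\}^\ast\, s_1e^\ast s_2b^\ast s_3e^\ast
\end{align*}
and by the duals of these two monoids.
We also characterize the HFB subvarieties of $\vH$ by identities.
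Together with the reduction in~\cite{GS-25}, this extends the classification of Gusev, Li and Zhang from $\vP$ to all aperiodic monoids: \textit{there are exactly eighteen limit varieties of aperiodic monoids} (Theorem~\ref{T: main}).
It follows that the HFB property is decidable for varieties generated by a finite aperiodic monoid (Corollary~\ref{C: decidable}).
The results of~\cite{GS-25} are needed only for these last two statements.

Several ingredients come from earlier work.
The block-by-block treatment of identities of $\vH$ follows~\cite{Jackson-Lee,GS-25}, and our identities $\alpha_k$ are variants of a series introduced by Jackson and Lee~\cite{Jackson-Lee}.
The order in which letters appear after the last occurrence of a given letter is a familiar invariant in the theory of bands; see \cite[Section~4]{GS-25}.
Generating limit varieties by monoids built from sets of words is an approach developed by Sapir~\cite{Sapir-21,Sapir-23}.

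The article has six sections.
Section~\ref{sec: prelim} fixes notation and quotes known facts.
Section~\ref{sec: H} develops a calculus for identities within $\vH$, which is used in Section~\ref{sec: O} to prove that a certain subvariety $\vO$ of $\vH$ is HFB.
The limit subvarieties of $\vH$ are found in Section~\ref{sec: limit}, and the consequences for all aperiodic monoids are drawn in Section~\ref{sec: aperiodic}.
An appendix lists the named identities.

\section{Preliminaries}
\label{sec: prelim}

Monoids are treated as algebras of type $\langle 2,0\rangle$.
For background on varieties, see~\cite{Burris-Sankappanavar}.

\subsection{Words, identities, and deduction}

\textit{Words} are elements of the free monoid over a countably infinite set of \textit{letters}, and $\lambda$ is the empty word.
The set of letters of a word $\bw$ is its \textit{content} $\con(\bw)$.
A letter of $\bw$ is \textit{simple} if it occurs once and \textit{multiple} otherwise.
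A word is \textit{linear} if all its letters are simple.
We use the following notation:
\begin{itemize}
\item $\ini(\bw)$ and $\fin(\bw)$ are the linear words formed by the first and by the last occurrences of letters in $\bw$, respectively;
\item $\bw_X$ and $\bw_x$ are obtained from $\bw$ by deleting the letters of a set $X$ and the letter $x$, respectively;
\item $\bw(x,y,\dots)$ is obtained from $\bw$ by deleting all letters other than $x,y,\dots$;
\item for $z\in\con(\bw)$, the suffix of $\bw$ that follows the last occurrence of $z$ is $\suf_z(\bw)$.
\end{itemize}

The variety defined by a set $\Sigma$ of identities is $\var\Sigma$, and $\vV\Sigma=\vV\cap\var\Sigma$.
A bar denotes the dual of a variety or the mirror image of an identity.
Note that $\overline\vH=\vH$.

An identity $\bu\approx\bv$ is \textit{directly deducible} from $\bw\approx\bw'$ if $\{\bu,\bv\}=\{\bp\phi(\bw)\bq,\,\bp\phi(\bw')\bq\}$ for some words $\bp,\bq$ and some substitution $\phi$.
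An identity holds in $\var\Sigma$ if and only if its sides are joined by a finite chain of identities, each directly deducible from a member of $\Sigma$ \cite[Theorem~II.14.19]{Burris-Sankappanavar}.

If $t_1,\dots,t_m$ are all the simple letters of $\bu$, in order, then $\bu=\bu_0t_1\bu_1\cdots t_m\bu_m$, and the possibly empty words $\bu_i$ are the \textit{blocks} of $\bu$.
An identity $\bu\approx\bv$ is \textit{well-balanced} if $\bu$ and $\bv$ have the same simple letters in the same order, and corresponding blocks have the same content.
If both sides of such an identity are cut at some of the simple letters, then corresponding pieces again have the same content.
We call a variety \textit{well-balanced} if all its identities are.

\subsection{Some known facts}

Every band is a semilattice of rectangular bands.
This gives the following fact, which we use constantly.

\begin{lemma}
\label{L: band}
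If $\con(\br)\subseteq\con(\bp)=\con(\bq)$, then $\vB$ satisfies $\bp\br\bq\approx\bp\bq$.\qed
\end{lemma}

Put
$$
\vE=\var\{xtx\approx x^2tx\approx xtx^2,\ xy^2x\approx x^2y^2\}=\vH\{xy^2x\approx x^2y^2\}.
$$

\begin{lemma}
\label{L: known}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] The variety $\vB$ is HFB \textup{(Wismath~\cite{Wismath})}.
\item[\textup{(ii)}] The variety $\vE$ is HFB and has infinitely many subvarieties \textup{(Jackson and Lee \cite[Section~5]{Jackson-Lee})}.\qed
\end{itemize}
\end{lemma}

\section{Some properties of the variety $\vH$}
\label{sec: H}

\subsection{Reduction to well-balanced varieties}

The variety $\vH$ satisfies $x^2\approx x^3$.
So in each monoid from $\vH$, squaring is a homomorphism onto a submonoid of idempotents.
Moreover, any occurrence of a multiple letter in a word may be squared.
This proves the next lemma; compare \cite[Lemma~5.1]{GS-25}.

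\begin{lemma}
\label{L: squares}
If $\vB$ satisfies $\bu\approx\bv$, then $\vH$ satisfies $\bu^2\approx\bv^2$.
Replacing a block of a word by its square gives an identity of $\vH$.\qed
\end{lemma}

Consider the self-dual identity
$$
\rho:\enskip xsxtx\approx xstx.
$$
It allows one to insert or delete a letter anywhere between two occurrences of that letter.

\begin{lemma}
\label{L: trichotomy}
Let $\vV\subseteq\vH$ and $\vV\nsubseteq\vB$.
Then the two sides of any identity of $\vV$ have the same simple letters and the same multiple letters.
Further, $\vV$ is well-balanced or satisfies $\rho$.
\end{lemma}

\begin{proof}
An identity $x^i\approx x^j$ with $i<j$ and $i\le1$ implies $x\approx x^2$ within $\vH$.
This gives the first claim.
Let $\bu\approx\bv$ be an identity of $\vV$ that is not well-balanced.
If two simple letters occur in different orders in $\bu$ and $\bv$, then $\vV$ is commutative and so satisfies $\rho$.
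Otherwise some letter $x$ occurs in a block of one side but not in the corresponding block of the other.
After multiplying by new letters at both ends, we may assume that these blocks lie between simple letters $s$ and $t$.
Then $x\,\bu(x,s,t)\,x\approx x\,\bv(x,s,t)\,x$ is equivalent to $\rho$ within $\vH$.
\end{proof}

\begin{lemma}
\label{L: rho}
The variety $\vH\{\rho\}$ is HFB.
\end{lemma}

\begin{proof}
Let $\vV\subseteq\vH\{\rho\}$.
By Lemma~\ref{L: known}(i), we may assume that $\vV\nsubseteq\vB$.
Suppose that $\vV$ satisfies an identity $\bu\approx\bv$ with $\fin(\bu)\ne\fin(\bv)$.
Choose letters $x,y$ such that $\bu(x,y)$ ends with $y$ and $\bv(x,y)$ ends with $x$.
By Lemmas~\ref{L: band} and~\ref{L: squares}, the identity $(xy\,\bu(x,y))^2\approx(xy\,\bv(x,y))^2$ is equivalent to $x^2y^2\approx xy^2x$.
So $\vV\subseteq\vE$, and $\vV$ is FB by Lemma~\ref{L: known}(ii).
The dual argument applies if $\ini(\bu)\ne\ini(\bv)$.

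It remains to consider the case when $\ini(\bu)=\ini(\bv)$ and $\fin(\bu)=\fin(\bv)$ for every identity $\bu\approx\bv$ of $\vV$.
We show that each such identity holds in $\vH\{\rho\}$, so that $\vV=\vH\{\rho\}$.
The simple letters of $\bu$ and $\bv$ are the same and come in the same order.
The first occurrences of a multiple letter lie in corresponding blocks, and so do its last occurrences.
Let $\bp_i$ list the letters that occur in $\bu$ both before the block $\bu_i$ and in or after it.
Let $\bq_i$ list those that occur both after $\bu_i$ and in or before it.
The word $\bv$ gives the same two sets of letters.
By $\rho$, we may replace each $\bu_i$ by $\bp_i\bu_i\bq_i$ and each $\bv_i$ by $\bp_i\bv_i\bq_i$.
Corresponding new blocks have the same $\ini$ and the same $\fin$.
Since blocks may be squared and $\rho$ implies $\bw^2\approx\ini(\bw)\fin(\bw)$, the claim follows.
\end{proof}

\subsection{Identities with a context}

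A \textit{context} is a finite, possibly empty, sequence $D=(D_1,\dots,D_l)$ of finite sets of letters.
We abbreviate $(\{g_1\},\dots,\{g_l\})$ to $\langle g_1,\dots,g_l\rangle$.
For a set $X$ of letters and a substitution $\phi$, the contexts $D\cap X$ and $\phi(D)$ consist of the sets $D_j\cap X$ and $\bigcup_{g\in D_j}\con(\phi(g))$, respectively.
We write $D\preceq D'$ if there is a non-decreasing map $f$, defined on the indices of the non-empty sets of $D$, such that $D_j\subseteq D'_{f(j)}$.

For words $\bu$ and $\bv$, let $\bu\approx_D\bv$ denote the identity
$$
\bu^2\,t_1\bd_1^2\cdots t_l\bd_l^2\approx\bv^2\,t_1\bd_1^2\cdots t_l\bd_l^2,
$$
where $\con(\bd_j)=D_j$ and $t_1,\dots,t_l$ are distinct new letters.
Part~(ii) of the next lemma shows that the choice of the words $\bd_j$ is immaterial within $\vH$.

\begin{lemma}
\label{L: rules}
The following hold in any subvariety of $\vH$.
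\begin{itemize}
\item[\textup{(i)}] The relation $\approx_D$ is a congruence on the free monoid, and it contains all identities of $\vB$.
\item[\textup{(ii)}] If $\bu\approx_D\bv$ and $\phi(D)\preceq D'$, then $\phi(\bu)\approx_{D'}\phi(\bv)$.
\item[\textup{(iii)}] If $\bu\approx_D\bv$ and $D_1\cup\dots\cup D_j\subseteq\con(\bq)$, then $\bu\bq\approx_{(D_{j+1},\dots,D_l)}\bv\bq$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use Lemma~\ref{L: squares}.
To multiply on the right by $\bq$ when $l>0$, substitute $\bq^2t_1$ for $t_1$.

(ii) Apply $\phi$ and delete each $t_j$ with $\phi(\bd_j)=\lambda$.
We may then assume that $\phi$ is trivial and all $D_j$ are non-empty.
Let $\bd'$ be the word that follows $\bu^2$ in the identity $\bu\approx_{D'}\bv$, and let $\mathbf e_k$ be its factor $(\bd'_k)^2$.
If $l=0$, multiply by $\bd'$.
Otherwise substitute for $t_1$ the prefix of $\bd'$ ending with $\mathbf e_{f(1)}$.
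For $j>1$, substitute for $t_j$ the empty word if $f(j-1)=f(j)$, and the factor of $\bd'$ from $\mathbf e_{f(j-1)}$ to $\mathbf e_{f(j)}$ inclusive if not.
Finally, multiply on the right by the suffix of $\bd'$ beginning with $\mathbf e_{f(l)}$.
Now each $\bd_j^2$ lies between two copies of $\mathbf e_{f(j)}$ and is absorbed, by Lemmas~\ref{L: band} and~\ref{L: squares}.

(iii) We may assume that $j\ge1$.
Substitute $\bq^2$ for $t_1$, the empty word for $t_2,\dots,t_j$, and $\bq^2t_{j+1}$ for $t_{j+1}$.
If $j=l$, the last step is replaced by multiplication by $\bq^2$.
\end{proof}

For words with $\con(\bu)=\con(\bv)$, let $\bu\simeq_D\bv$ denote the identity $\bu\approx_D\bu\bv$.
By Lemma~\ref{L: band}, it is equivalent within $\vH$ to
$$
\bc\bu\approx_D\bc\bv,\quad\text{where $\bc$ is any word with }\con(\bc)=\con(\bu).
$$
Hence, in any subvariety of $\vH$, the relation $\simeq_D$ is an equivalence on words of a given content.
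It follows from $\approx_D$, is preserved by multiplication on the right, and obeys Parts~(ii) and~(iii) of Lemma~\ref{L: rules}.
In particular, it is preserved by deleting letters.
Also,
\begin{equation}
\label{prefix}
\bp\bu\simeq_D\bu\quad\text{whenever }\con(\bp)\subseteq\con(\bu).
\end{equation}

\begin{lemma}
\label{L: one block}
Let $\con(\bu_i)=\con(\bv_i)=C_i$ for $0\le i\le m$, and let $t_1,\dots,t_m$ be distinct new letters.
Within $\vH$, the identity
\begin{equation}
\label{squared}
\bu_0^2t_1\bu_1^2\cdots t_m\bu_m^2\approx\bv_0^2t_1\bv_1^2\cdots t_m\bv_m^2
\end{equation}
is equivalent to the system of identities
\begin{gather}
\label{right}
\bu_i\simeq_{(C_{i+1},\dots,C_m)}\bv_i,\\
\label{left}
\bu_0^2t_1\cdots\bu_{i-1}^2t_i(\bu_i\bv_i)^2\approx\bu_0^2t_1\cdots\bu_{i-1}^2t_i\bv_i^2,
\end{gather}
where $0\le i\le m$.
Each identity~\eqref{left} is the mirror image of an identity of the form $\bu\simeq_D\bv$.
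\end{lemma}

\begin{proof}
The last claim is clear.
Given the system, we change $\bu_i^2$ to $(\bu_i\bv_i)^2$ and then to $\bv_i^2$, for $i=m,m-1,\dots,0$ in turn, and obtain~\eqref{squared}.

Conversely, fix $i$.
In~\eqref{squared}, delete $t_1,\dots,t_i$ and all letters outside $C_i\cup\{t_{i+1},\dots,t_m\}$, and multiply on the left by $\bu_i^2$.
By Lemma~\ref{L: band}, the parts before $t_{i+1}$ become $\bu_i^2$ and $(\bu_i\bv_i)^2$.
If $i<m$, substitute $t_{i+1}\bu_{i+1}^2$ for $t_{i+1}$ and $\bu_{j-1}^2t_j\bu_j^2$ for each $t_j$ with $j>i+1$, and multiply on the right by $\bu_m^2$.
This turns the $j$th piece on both sides into $\bu_j^2$ for all $j>i$, and gives~\eqref{right}.
The identity~\eqref{left} follows by duality.
\end{proof}

Any identity $\bu_0t_1\cdots t_m\bu_m\approx\bv_0t_1\cdots t_m\bv_m$ of this shape implies~\eqref{squared}: substitute squares for all letters other than the $t_j$.
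Every well-balanced identity is equivalent within $\vH$ to one of the form~\eqref{squared}.

We need one more abbreviation.
Let $\con(\bp)=\con(\bq)$ and $z\notin\con(\bp)$.
Then $\bp\equiv_D^z\bq$ denotes the identity
$$
z\bp\br\simeq_Dz\bq\br,\quad\text{where }\con(\br)=\con(\bp).
$$
The choice of $\br$ is immaterial, by multiplication on the right and Lemma~\ref{L: band}.
So $\equiv_D^z$ is an equivalence relation too.
By Lemma~\ref{L: rules}(ii), it is preserved by substitutions that fix $z$ and do not put $z$ into the images of other letters, with the context changed accordingly.

\begin{lemma}
\label{L: suffix}
The following hold in any subvariety of $\vH$.
\begin{itemize}
\item[\textup{(i)}] If $\bp\equiv_D^z\bq$, then $\bp\equiv_{D'}^z\bq$, where $D'$ is obtained from $D\cap\con(z\bp)$ by removing the longest initial run of sets that do not contain $z$.
\item[\textup{(ii)}] If $\bu\simeq_D\bv$, $z\in\con(\bu)$ and $\con(\br)=\con(\bu)\setminus\{z\}$, then $\suf_z(\bu)\br\equiv_D^z\suf_z(\bv)\br$.
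\item[\textup{(iii)}] Let $\bu\simeq_D\bv$, and let $x,y,z$ be distinct letters of $\bu$.
If exactly one of the words $\suf_z(\bu)(x,y)$ and $\suf_z(\bv)(x,y)$ begins with $x$, then $xy\equiv_D^zyx$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Delete the letters outside $\con(z\bp)$ and apply Lemma~\ref{L: rules}(iii) with the multiplier $\br$.

(ii) By~\eqref{prefix}, we have $z\suf_z(\bu)\br\simeq_D\bu\br\simeq_D\bv\br\simeq_Dz\suf_z(\bv)\br$.

(iii) Delete all other letters and apply~(ii) with $\br=yx$.
We obtain $\bp\equiv_D^z\bq$, where $\bp$ and $\bq$ have content $\{x,y\}$, one of them begins with $x$, and the other begins with $y$.
By Lemma~\ref{L: band}, the words $\bp\br$ and $\bq\br$ are equal in $\vB$ to $xy\br$ and $yx\br$, in some order.
\end{proof}

\subsection{The identities $\alpha_k$, $\beta_k$ and $\gamma$}

Let $A_k(z,x)$ be the alternating context $\langle z,x,z,x,\dots\rangle$ of length $k\ge0$, and let $A_\infty(z,x)$ consist of the single set $\{z,x\}$.
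We introduce the identities
\begin{align*}
\alpha_k:&\enskip xy\simeq_{A_k(x,y)}yx&&(0\le k\le\infty),\\
\beta_k:&\enskip yx\equiv^z_{A_k(z,x)}xy&&(0\le k\le3),\\
\gamma:&\enskip hxy\equiv^z_{\langle z,x,y\rangle}hyx.
\end{align*}
By Lemma~\ref{L: rules}(ii), $\alpha_k$ implies $\alpha_{k'}$ and $\beta_k$ implies $\beta_{k'}$ whenever $k\le k'$.
Within $\vH$, the identities $\beta_3$ and $\gamma$ can be written out as
\begin{align}
\label{beta}
xyz\,yx\,t_1zt_2xt_3z&\approx xyz\,xyx\,t_1zt_2xt_3z,\\
\label{gamma}
xyzh\,xyh\,t_1zt_2xt_3y&\approx xyzh\,yxyh\,t_1zt_2xt_3y,
\end{align}
respectively.
These two identities and their mirror images follow from $\rho$.

\begin{lemma}
\label{L: ini}
The following hold in any subvariety of $\vH\{\overline{\beta_3}\}$.
\begin{itemize}
\item[\textup{(i)}] If $\ini(\bp)=\ini(\bq)$ and $z\notin\con(\bp)$, then $\bp\equiv_D^z\bq$ for every $D$.
\item[\textup{(ii)}] If $\bp\equiv_D^z\bq$ and $z\notin\con(\bs)$, then $\bp\bs\equiv_D^z\bq\bs$.
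\end{itemize}
\end{lemma}

\begin{proof}
(i) We first show that $\vH\{\beta_3\}$ satisfies $\bp\simeq_{(X)}\bq$ whenever $\fin(\bp)=\fin(\bq)$ and $X=\con(\bp)$.
We use induction on $|X|$, the case $X=\varnothing$ being trivial.
Let $g$ be the first letter of $\fin(\bp)$, and put $\bp'=\suf_g(\bp)$ and $\bq'=\suf_g(\bq)$.
Then $\fin(\bp')=\fin(\bq')$, and both words have content $X\setminus\{g\}$.
By induction, $\bp'\approx_{(X)}\bp'\bq'$.
The identity $\beta_3$ reads $zyx\simeq_{\langle z,x,z\rangle}zxyx$, and so it gives $g\bp'\bq'\simeq_{(X)}g\bq'\bp'\bq'$.
By~\eqref{prefix} and Lemma~\ref{L: band},
$$
\bp\simeq_{(X)}g\bp'\simeq_{(X)}g\bp'\bq'\simeq_{(X)}g\bq'\bp'\bq'\simeq_{(X)}g\bq'\simeq_{(X)}\bq.
$$

Dually, $\vH\{\overline{\beta_3}\}$ satisfies $\br^2t(\bp\br)^2\approx\br^2t(\bq\br)^2$ whenever $\ini(\bp)=\ini(\bq)$ and $\con(\br)=\con(\bp)$.
Substituting $z^2$ for $t$ gives $\br z\bp\br\approx_D\br z\bq\br$ for every $D$.
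Now apply~\eqref{prefix}.

(ii) Multiplying $z\bp\br\simeq_Dz\bq\br$ on the right by $\bs\br\bs$ gives $\bp\br\bs\equiv_D^z\bq\br\bs$.
Now apply~(i).
\end{proof}

For distinct letters $z$ and $x$, let $\ell_D(z,x)$ be the largest $k\le3$ such that $A_k(z,x)\preceq D$.
The \textit{span} of a letter $z$ occurring in $D$ is the interval of indices from the first to the last set containing $z$.
Thus:
\begin{itemize}
\item $\ell_D(z,x)\ge1$ if and only if $z$ occurs in $D$;
\item $\ell_D(z,x)\ge2$ if and only if $x$ occurs in or after the first set containing $z$;
\item $\ell_D(z,x)=3$ if and only if $x$ occurs in a set whose index is in the span of $z$.
\end{itemize}

\begin{lemma}
\label{L: moves}
Let $\vV\subseteq\vH\{\overline{\beta_3}\}$, let $x,y,z$ be distinct letters, and let $z\notin\con(\bp\bq)$.
\begin{itemize}
\item[\textup{(i)}] If $\vV$ satisfies $\beta_k$ and $\ell_D(z,x)\ge k$, then $\vV$ satisfies $\bp x\bq\equiv_D^zx\bp\bq$.
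\item[\textup{(ii)}] If $\vV$ satisfies $\gamma$ and $\ell_D(z,x),\ell_D(z,y)\ge2$, then $\vV$ satisfies $\bp xy\bq\equiv_D^z\bp yx\bq$.
\item[\textup{(iii)}] If $\vV$ satisfies $\beta_2$, then it satisfies $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
For~(i), substitute $\bp$ for $y$ in $\beta_k$.
For~(ii), note that $\langle z,x,y\rangle\preceq D$ or $\langle z,y,x\rangle\preceq D$, and substitute $\bp$ for $h$ in $\gamma$.
In both cases, finish with Lemma~\ref{L: ini}(ii).
For~(iii), Part~(i) with $D=\langle z,x,y\rangle$ gives $hxy\equiv_D^zxhy\equiv_D^zhyx$.
\end{proof}

\begin{lemma}
\label{L: three letters}
Let $\bp$ and $\bq$ be distinct linear words with content $\{x,y,h\}$, where $\bp$ does not end with $h$.
Then $\bp\equiv_{\langle z,x,y\rangle}^z\bq$ implies $\gamma$ within $\vH\{\overline{\beta_3}\}$.
\end{lemma}

\begin{proof}
Suppose that $h$ and one of $x,y$ occur in different orders in $\bp$ and $\bq$.
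Deleting the third letter gives $\beta_2$, and Lemma~\ref{L: moves}(iii) applies.
Otherwise $\{\bp,\bq\}=\{hxy,hyx\}$, and the identity is $\gamma$ itself.
\end{proof}

\section{The variety $\vO$ is HFB}
\label{sec: O}

Put
$$
\vO=\vH\{\beta_3,\,\gamma,\,\overline{\beta_3},\,\overline\gamma\}.
$$
Fix a well-balanced subvariety $\vV$ of $\vO$.
Let $\vW$ be the subvariety of $\vO$ defined by those identities $\alpha_k$, $\beta_k$, $\overline{\alpha_k}$, $\overline{\beta_k}$ that hold in $\vV$.
Then $\vV\subseteq\vW$, and we are going to prove that $\vV=\vW$.

Let $\kappa\le3$ be the least number such that $\vV$ satisfies $\beta_\kappa$.
We say that two distinct letters $g,h$ other than $z$ \textit{$(z,D)$-commute} if
$$
\max\{\ell_D(z,g),\ell_D(z,h)\}\ge\kappa\quad\text{or}\quad\min\{\ell_D(z,g),\ell_D(z,h)\}\ge2.
$$

\begin{lemma}
\label{L: commute}
For words $\bp,\bq$ with $z\notin\con(\bp)=\con(\bq)$, the following are equivalent:
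\begin{itemize}
\item[\textup{(a)}] $\bp\equiv_D^z\bq$ holds in $\vV$;
\item[\textup{(b)}] any two letters that occur in different orders in $\ini(\bp)$ and $\ini(\bq)$ $(z,D)$-commute;
\item[\textup{(c)}] $\bp\equiv_D^z\bq$ holds in $\vW$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L: ini}(i), we may assume that $\bp$ and $\bq$ are linear.

(a)\,$\Rightarrow$\,(b).
Let $x,y$ occur in different orders.
Deleting the other letters gives $yx\equiv_D^zxy$.
Put $k=\ell_D(z,x)$, and assume by symmetry that $\ell_D(z,y)\le k$.
If $\ell_D(z,y)\ge2$ or $k=3$, there is nothing to prove.
Otherwise the context $D'$ of Lemma~\ref{L: suffix}(i) does not involve $y$.
It is empty if $k=0$, involves only $z$ if $k=1$, and has all occurrences of $z$ strictly before those of $x$ if $k=2$.
So $D'\preceq A_k(z,x)$.
Hence $\vV$ satisfies $\beta_k$, and $k\ge\kappa$.

(b)\,$\Rightarrow$\,(c).
One can pass from $\bp$ to $\bq$ by transposing adjacent letters, each time a pair that occurs in different orders in $\bp$ and $\bq$.
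Each transposition is valid in $\vW$ by Lemma~\ref{L: moves}(i),(ii).

(c)\,$\Rightarrow$\,(a) holds because $\vV\subseteq\vW$.
\end{proof}

\begin{lemma}
\label{L: amalgam}
Let $x,y$ be distinct letters with $\ell_D(x,y),\ell_D(y,x)\ge\kappa$.
Let $D'$ be obtained from $D$ by replacing both $x$ and $y$ with a new letter $z$.
Let $\bp,\bq$ be linear words with the same content $Y$, where $x,y,z\notin Y$, and suppose that $\bp\equiv_{D'}^z\bq$ holds in $\vV$.
Then there is a linear word $\bs$ with content $Y$ such that $\bp\equiv_D^x\bs$ and $\bq\equiv_D^y\bs$ hold in $\vW$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{L: commute} throughout.
If $\kappa\le1$, then $\ell_D(x,g)\ge\kappa$ for all $g\in Y$.
So any two letters of $Y$ $(x,D)$-commute, and we take $\bs=\bq$.

Let $\kappa\ge2$.
Then $x$ and $y$ occur in $D$, and their spans overlap.
By symmetry, we may assume that the span of $x$ begins no later than that of $y$.
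For $g\in Y$ we then have
\begin{align}
\label{two}
\ell_{D'}(z,g)\ge2&\iff\ell_D(x,g)\ge2,\\
\label{three}
\ell_{D'}(z,g)=3&\iff\ell_D(x,g)=3\ \text{ or }\ \ell_D(y,g)=3,
\end{align}
because the span of $z$ is the union of the two spans.
If $\kappa=2$, then by~\eqref{two} letters that $(z,D')$-commute also $(x,D)$-commute, and we again take $\bs=\bq$.

Let $\kappa=3$, and put $Z=\{g\in Y\mid\ell_D(y,g)=3\}$.
Note that $\ell_D(x,g)\ge2$ for $g\in Z$.
By~\eqref{two} and~\eqref{three}, letters of $Y\setminus Z$ that $(z,D')$-commute also $(x,D)$-commute.
So $\bp_Z$ can be changed into $\bq_Z$ by transposing adjacent $(x,D)$-commuting letters.
Each such pair contains a letter $g$ with $\ell_D(x,g)\ge2$, and this letter $(x,D)$-commutes with every letter of $Z$.
Hence each transposition can be carried out in the presence of the letters of $Z$, by moving $g$ across those that separate the pair.
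Starting from $\bp$, we arrive at a linear word $\bs$ with $\bp\equiv_D^x\bs$ and $\bs_Z=\bq_Z$.
If two letters occur in different orders in $\bs$ and $\bq$, then one of them is in $Z$, and so they $(y,D)$-commute.
Thus $\bq\equiv_D^y\bs$.
\end{proof}

\begin{proposition}
\label{P: V=W}
Every identity $\bu\simeq_D\bv$ that holds in $\vV$ also holds in $\vW$.
\end{proposition}

\begin{proof}
We use induction on the size of $X=\con(\bu)=\con(\bv)$, the case $X=\varnothing$ being trivial.
Let $x$ and $y$ be the first letters of $\fin(\bu)$ and $\fin(\bv)$, respectively.
Put $\bu'=\suf_x(\bu)$ and $\bv'=\suf_y(\bv)$, so that $\con(\bu')=X\setminus\{x\}$ and $\con(\bv')=X\setminus\{y\}$.
By~\eqref{prefix}, the given identity is equivalent within $\vH$ to
\begin{equation}
\label{start}
x\bu'\simeq_Dy\bv'.
\end{equation}

\smallskip

\textit{Case} 1: $x=y$.
Deleting $x$ shows that $\bu'\simeq_D\bv'$ holds in $\vV$, and so in $\vW$ by induction.
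Hence $\vW$ satisfies $x\bu'\approx_Dx\bu'\bv'$.
Within $\vW$, the identity~\eqref{start} is therefore equivalent to $x\bu'\bv'\simeq_Dx\bv'\bv'$, that is, to $\bu'\equiv_D^x\bv'$.
The latter thus holds in $\vV$, and so in $\vW$ by Lemma~\ref{L: commute}.

\smallskip

\textit{Case} 2: $x\ne y$.
Put $Y=X\setminus\{x,y\}$, $\bw=\bv'_x$ and $\bw'=\bu'_y\bw$.
Both $\bw$ and $\bw'$ have content $Y$.
Deleting $x$ from~\eqref{start} gives $\bu'\simeq_Dy\bw$.
By induction, $\vW$ satisfies $\bu'\approx_D\bu'y\bw$.
So $\vV$ satisfies $x\bu'y\bw\simeq_Dy\bv'$, and deleting $y$ gives $x\bw'\simeq_D\bv'$.
By induction again, $\vW$ satisfies $\bv'\approx_D\bv'x\bw'$.
Within $\vW$, the identity~\eqref{start} is therefore equivalent to
\begin{equation}
\label{middle}
x\bu'y\bw\simeq_Dy\bv'x\bw'.
\end{equation}
In particular, \eqref{middle} holds in $\vV$.
Put
$$
\bp=\ini(\bu'_y)=\ini(\bw')\quad\text{and}\quad\bq=\ini(\bv'_x)=\ini(\bw).
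$$
We draw three consequences from~\eqref{middle}.

First, deleting the letters of $Y$ gives $xy\simeq_Dyx$.
This identity is equivalent to $xy\simeq_{D\cap\{x,y\}}yx$ and is symmetric in $x,y$.
For some $k\le\infty$, the context $D\cap\{x,y\}$ is equivalent under $\preceq$ to $A_k(x,y)$ or to $A_k(y,x)$.
So the identity is equivalent to $\alpha_k$, and
\begin{equation}
\label{swap}
xy\simeq_Dyx\quad\text{holds in }\vW.
\end{equation}

Second, let $h$ be a new letter.
By~\eqref{swap}, we have $yx\approx_Dyxy$.
Multiplying on the right by $hy$ and using~\eqref{prefix}, we get $xhy\simeq_Dxyhy$, that is, $hy\equiv_D^xyh$.
So $h$ and $y$ $(x,D)$-commute.
Since $h$ does not occur in $D$, we have $\ell_D(x,h)\le\min\{1,\ell_D(x,y)\}$.
It follows that $\ell_D(x,y)\ge\kappa$.
By symmetry, $\ell_D(y,x)\ge\kappa$.

Third, substitute a new letter $z$ for both $x$ and $y$ in~\eqref{middle}.
By~\eqref{prefix}, this gives $z\bw\simeq_{D'}z\bw'$, where $D'$ is as in Lemma~\ref{L: amalgam}.
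Multiplying on the right by $\bw$ and using Lemma~\ref{L: ini}(i), we see that $\bq\equiv_{D'}^z\bp$ holds in $\vV$.

Let $\bs$ be the word provided by Lemma~\ref{L: amalgam}.
From now on we work in $\vW$.
The word $\ini(\bu')$ is $\bp$ with $y$ inserted, and $\ell_D(x,y)\ge\kappa$.
Lemma~\ref{L: commute} gives $\bu'\equiv_D^xy\bp\equiv_D^xy\bs$, whence
$$
x\bu'y\bw\simeq_Dx\,y\bs\,y\bw.
$$
Further, $\bw\equiv_D^y\bs$ means that $y\bw\simeq_Dy\bs\bw$.
Hence $y\bs\,y\bw\approx_Dy\bs\,y\bs\bw\approx_Dy\bs\bw$, and we obtain
$$
x\bu'y\bw\simeq_Dxy\bs\bw.
$$
By symmetry, $y\bv'x\bw'\simeq_Dyx\bs\bw'$.
The words $\bs\bw'$ and $\bs\bw$ are equal in $\vB$ by Lemma~\ref{L: band}, and $xy\bs\bw\simeq_Dyx\bs\bw$ by~\eqref{swap}.
Therefore \eqref{middle} holds in $\vW$.
\end{proof}

\begin{corollary}
\label{C: O}
Each well-balanced subvariety of $\vO$ is defined within $\vO$ by at most four identities, one from each of the series $\alpha_k$, $\beta_k$, $\overline{\alpha_k}$, $\overline{\beta_k}$.
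The variety $\vO$ is HFB.
\end{corollary}

\begin{proof}
By Lemma~\ref{L: one block}, Proposition~\ref{P: V=W} and its dual, $\vW$ satisfies all identities of $\vV$.
So $\vV=\vW$.
In each series, the first identity that holds in $\vV$ implies all later ones.
This proves the first claim.
The remaining subvarieties of $\vO$ are FB by Lemmas~\ref{L: known}(i), \ref{L: trichotomy} and~\ref{L: rho}.
\end{proof}

\section{Limit subvarieties of $\vH$}
\label{sec: limit}

\subsection{The monoids $M_1$ and $M_2$}

Put $\Sigma_1=\{a,b,c,e\}$ and $\Sigma_2=\{a,b,e\}$.
Let $\Pi_i$ be the set of words $\bw$ over $\Sigma_i$ that contain $e$ and are such that $\ini(\suf_e(\bw))$ begins with $ab$ if $i=1$, and with $b$ if $i=2$.
The languages from the introduction are
$$
L_1=\Pi_1\,s_1e^\ast s_2b^\ast s_3c^\ast\quad\text{and}\quad L_2=\Pi_2\,s_1e^\ast s_2b^\ast s_3e^\ast.
$$
Put also $T_1=e^\ast b^\ast c^\ast$ and $T_2=e^\ast b^\ast e^\ast$.

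Let $M_i$ be the syntactic monoid of $L_i$, and let $\vM_i$ be the variety it generates.
The monoid $M_i$ is finite because $L_i$ is regular.
It satisfies $\bu\approx\bv$ if and only if
$$
\bp\phi(\bu)\bq\in L_i\iff\bp\phi(\bv)\bq\in L_i
$$
for all words $\bp,\bq$ and all substitutions $\phi$ over the alphabet $\Sigma_i\cup\{s_1,s_2,s_3\}$.

\begin{lemma}
\label{L: in H}
For $i=1,2$, we have $\vM_i\subseteq\vH$ and $\vM_i\nsubseteq\vB$.
\end{lemma}

\begin{proof}
Replacing a factor of a word by its square changes neither the content nor $\ini(\suf_e(\cdot))$.
So each of $\Pi_i$, $e^\ast$, $b^\ast$, $c^\ast$ is closed under the identities of $\vB$.
Suppose that $\bp\phi(\bu)\bq\in L_i$, where $\bu$ is one side of a defining identity of $\vH$.
Each $s_j$ occurs exactly once in this word, so the images of multiple letters of $\bu$ contain no $s_j$.
Passing to the other side therefore changes the pieces between the letters $s_j$ only by identities of $\vB$, and the result is in $L_i$.
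Finally, $s_1$ is a factor of a word in $L_i$ and $s_1^2$ is not, so $M_i$ is not idempotent.
\end{proof}

The next lemma is our tool for checking identities in $M_i$.
Fix $i\in\{1,2\}$, a context $D=\langle g_1,\dots,g_l\rangle$, and words $\bu,\bv$ with $\ini(\bu)=\ini(\bv)$ and a common suffix $\br$.
Call a substitution $\phi$ with values in $\Sigma_i^\ast$ \textit{critical} if the following hold:
\begin{itemize}
\item $e$ occurs in $\phi(\bu)$ but not in $\phi(\br)$;
\item for some $j$ with $0\le j\le l$, the word $\phi(g_1\cdots g_j)$ does not contain $e$, each of $\phi(g_{j+1}),\dots,\phi(g_l)$ is a possibly empty power of a letter, and $\phi(g_{j+1}\cdots g_l)\in T_i$.
\end{itemize}

\begin{lemma}
\label{L: check}
Suppose that, for every critical $\phi$ and every word $\bw$ over $\Sigma_i\setminus\{e\}$, the words $\phi(\bu)\bw$ and $\phi(\bv)\bw$ are both in $\Pi_i$ or both outside it.
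Then $M_i$ satisfies $\bu\approx_D\bv$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to assume that $\bp\phi(\bu^2t_1g_1^2\cdots t_lg_l^2)\bq\in L_i$ and to show that the word stays in $L_i$ when $\bu$ is replaced by $\bv$.
The words $\phi(\bu)$ and $\phi(g_k)$ contain none of $s_1,s_2,s_3$.
If $\phi(\bu)^2$ lies to the right of $s_1$, then $\phi(\bu)$ and $\phi(\bv)$ are powers of the same letter, and we are done.

Otherwise the parts before $s_1$ are $\bp\phi(\bu)^2\bw\in\Pi_i$ and $\bp\phi(\bv)^2\bw$ for some $\bw$.
If $e\notin\con(\phi(\bu))$ or $e\in\con(\phi(\br)\bw)$, then $\ini(\suf_e(\cdot))$ is the same for these two words.
In the remaining case $\phi$ is critical, with $j$ the number of factors $\phi(g_k)^2$ that lie before $s_1$, and the hypothesis applies.
\end{proof}

\begin{lemma}
\label{L: which}
Of the four identities $\beta_3$, $\gamma$, $\overline{\beta_3}$, $\overline\gamma$, the monoid $M_1$ violates only $\gamma$, and $M_2$ violates only $\beta_3$.
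The varieties $\vM_1$ and $\vM_2$ are well-balanced.
\end{lemma}

\begin{proof}
The substitution $(x,y,z,h,t_j)\mapsto(b,c,e,a,s_j)$ takes exactly one side of~\eqref{gamma} into $L_1$.
The substitution $(x,y,z,t_j)\mapsto(b,a,e,s_j)$ takes exactly one side of~\eqref{beta} into $L_2$.
So $M_1$ violates $\gamma$, $M_2$ violates $\beta_3$, and both violate $\rho$.
By Lemmas~\ref{L: trichotomy} and~\ref{L: in H}, both varieties are well-balanced.

Apply Lemma~\ref{L: check} with the empty context to the pairs
$$
(xy\cdot zyx,\ xyx\cdot zyx)\quad\text{and}\quad(hyx\cdot hzyx,\ hyxy\cdot hzyx).
$$
The displayed common suffixes contain all the letters, so there are no critical substitutions.
The identities obtained imply $\overline{\beta_3}$ and $\overline\gamma$.

To check $\beta_3$ in $M_1$, take $\bu=xyzyx$, $\bv=xyzxyx$, $\br=yx$ and $D=\langle z,x,z\rangle$.
For a critical $\phi$, the letter $e$ occurs in $\phi(z)$ but not in $\phi(x)$.
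So $j=0$ and $\phi(zxz)\in T_1$.
This forces $\phi(x)=\lambda$, and $\phi(\bu)=\phi(\bv)$.

To check $\gamma$ in $M_2$, take $\bu=xyzhxyh$, $\bv=xyzhyxyh$, $\br=xyh$ and $D=\langle z,x,y\rangle$.
For a critical $\phi$, the letter $e$ occurs in $\phi(z)$ but not in $\phi(xy)$.
So $j=0$ and $\phi(x),\phi(y)\in b^\ast$.
Then $\phi(\bu)$ and $\phi(\bv)$ are equal in $\vB$.
\end{proof}

\begin{lemma}
\label{L: exclude}
Let $\vV$ be a well-balanced subvariety of $\vH$.
\begin{itemize}
\item[\textup{(i)}] If $M_2\notin\vV$, then $\vV$ satisfies $\beta_3$.
\item[\textup{(ii)}] If $M_1\notin\vV$ and $\vV$ satisfies $\overline{\beta_3}$, then $\vV$ satisfies $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M_i\notin\vV$, then $\vV$ satisfies an identity $\bu\approx\bv$ with $\bu\in L_i$ and $\bv\notin L_i$.
Cutting both sides at $s_1,s_2,s_3$ gives pieces with the same contents.
So the parts $\bu_0,\bv_0$ before $s_1$ both contain $e$, and $\bu_0\in\Pi_i$, $\bv_0\notin\Pi_i$.
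After multiplying on the left, we may assume that $\con(\bu_0)=\Sigma_i$.
By Lemmas~\ref{L: one block} and~\ref{L: rules}(ii), $\vV$ satisfies $\bu_0\simeq_D\bv_0$, where $D=\langle e,b,c\rangle$ if $i=1$ and $D=\langle e,b,e\rangle$ if $i=2$.

(i) The word $\suf_e(\bu_0)$ begins with $b$ and $\suf_e(\bv_0)$ does not.
Lemma~\ref{L: suffix}(iii) gives $ab\equiv^e_{\langle e,b,e\rangle}ba$, which is $\beta_3$.

(ii) We have $\ini(\suf_e(\bu_0)cba)=abc$ and $\ini(\suf_e(\bv_0)cba)\ne abc$.
By Lemmas~\ref{L: suffix}(ii) and~\ref{L: ini}(i), these two linear words are $\equiv_D^e$-equivalent in $\vV$.
Now Lemma~\ref{L: three letters} applies with $(x,y,z,h)=(b,c,e,a)$.
\end{proof}

The last lemma of this subsection says that an identity with few letters can use only a small part of a context.
For $D=\langle g_1,\dots,g_l\rangle$ with $l\ge1$, a \textit{$D$-word} is a word
$$
\bu=\bu_0\,t_1g_1^{k_1}\cdots t_lg_l^{k_l},
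$$
where $k_1,\dots,k_l\ge1$ and the letters $t_j$ are simple in $\bu$.
We call $\bu_0$ its \textit{front}.

\begin{lemma}
\label{L: few letters}
Let $\vV$ be a well-balanced subvariety of $\vH$, and let $\bu$ be a $D$-word with front $\bu_0$.
Suppose that $\bu\approx\bv$ is directly deducible from an identity of $\vV$ with at most $n$ letters.
Then $\bv$ is a $D$-word whose front $\bv_0$ has the same content as $\bu_0$, and $\vV$ satisfies $\bu_0\simeq_{D\cap Z}\bv_0$ for some set $Z$ of at most $n$ letters.
\end{lemma}

\begin{proof}
The form of $\bv$ follows from the fact that $\bu\approx\bv$ is well-balanced.
Write $\bu=\bp\phi(\bw)\bq$ and $\bv=\bp\phi(\bw')\bq$, where $\bw\approx\bw'$ is an identity of $\vV$ with at most $n$ letters.
If $t_1$ occurs in $\bp$ or in $\bq$, then $\bu_0\approx\bv_0$ holds in $\vV$, and we take $Z=\varnothing$.

Otherwise $t_1$ occurs in $\phi(t)$ for a simple letter $t$ of $\bw$.
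The same letters occur to the right of $t$ in $\bw$ and in $\bw'$, and the same ones among them are simple.
If such a letter is multiple, then its image contains no $t_j$, and so is empty or a power of one of the letters $g_j$.
Let $Z$ be the set of letters $g_j$ that arise in this way.
Then $|Z|\le n$.

In both $\bu$ and $\bv$, every occurrence of a letter $g_j\notin Z$ to the right of $t_1$ comes from $\bq$, from the part of $\phi(t)$ after $t_1$, or from the image of a simple letter to the right of $t$.
Erase the letters $g_j\notin Z$ from these words.
This gives another consequence of $\bw\approx\bw'$.
Its sides are obtained from $\bu$ and $\bv$ by erasing the letters $g_j\notin Z$ to the right of $t_1$.
Lemma~\ref{L: one block} now yields $\bu_0\simeq_{D\cap Z}\bv_0$.
\end{proof}

\subsection{The variety $\vM_1$}

\begin{proposition}
\label{P: M1}
The variety $\vM_1$ is NFB.
\end{proposition}

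\begin{proof}
Fix $n\ge1$, and put $m=n+3$,
$$
D=\langle z,x_1,\dots,x_m\rangle,\quad\bp=x_1\cdots x_m,\quad\bq=x_1\cdots x_{m-2}x_mx_{m-1}.
$$
We show that the identity
\begin{equation}
\label{first series}
\bp z\,\bp\,\bp\approx_D\bp z\,\bq\,\bp
\end{equation}
holds in $\vM_1$ but does not follow from the identities of $\vM_1$ with at most $n$ letters.

Apply Lemma~\ref{L: check} with $\br=\bp$.
For a critical $\phi$, the letter $e$ occurs in $\phi(z)$ but not in $\phi(\bp)$.
So $j=0$, $\phi(z)\in e^+$ and $\phi(\bp)\in b^\ast c^\ast$.
The suffixes $\phi(\bp\bp)$ and $\phi(\bq\bp)$ after the last $e$ are both empty, or both begin with $b$ or $c$.
The hypothesis of the lemma holds in either case, so $M_1$ satisfies~\eqref{first series}.

Let $\Lambda$ be the set of $D$-words whose front $\bu_0$ has content $\{z,x_1,\dots,x_m\}$ and satisfies the following condition: for each $i<m$, the word $\suf_z(\bu_0)(x_i,x_m)$ begins with $x_i$.
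The left side of~\eqref{first series} is in $\Lambda$, and the right side is not.
So it suffices to prove that $\bv\in\Lambda$ whenever $\bu\in\Lambda$ and $\bu\approx\bv$ is directly deducible from an identity of $\vM_1$ with at most $n$ letters.

Take $\bu_0$, $\bv_0$ and $Z$ as in Lemma~\ref{L: few letters}.
Suppose that $\suf_z(\bv_0)(x_i,x_m)$ does not begin with $x_i$ for some $i<m$.
Since $m-2>n$, there is $k\notin\{i,m\}$ with $x_k\notin Z$.
Delete all letters except $z,x_i,x_k,x_m$ from $\bu_0\simeq_{D\cap Z}\bv_0$, and apply Lemma~\ref{L: suffix}(ii) with $\br=x_mx_ix_k$.
By Lemma~\ref{L: ini}(i), we obtain an identity
$$
\bp'\equiv^z_{\langle z,x_i,x_m\rangle}\bq'
$$
of $\vM_1$, where $\bp',\bq'$ are linear words with content $\{x_i,x_k,x_m\}$.
Here $\bp'$ ends with $x_m$, while $x_m$ precedes $x_i$ in $\bq'$.
By Lemma~\ref{L: three letters} with $h=x_k$, the variety $\vM_1$ satisfies $\gamma$.
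This contradicts Lemma~\ref{L: which}.
\end{proof}

\subsection{The variety $\vM_2$}

\begin{proposition}
\label{P: M2}
The variety $\vM_2$ is NFB.
\end{proposition}

\begin{proof}
Fix $n\ge1$, and put $m=n+1$,
\begin{gather*}
D=\langle x,\ z_1,\dots,z_m,\ y,\ z_1,\dots,z_m,\ x,y,x\rangle,\\
\bp=hz_1\cdots z_m,\quad\bq=z_1\cdots z_mh,\quad\bc=xy\bp.
\end{gather*}
We show that the identity
\begin{equation}
\label{second series}
\bc\,x\bp\,y\bq\,\bp\approx_D\bc\,y\bq\,x\bp\,\bp
\end{equation}
holds in $\vM_2$ but does not follow from the identities of $\vM_2$ with at most $n$ letters.

Apply Lemma~\ref{L: check} with $\br=\bp$.
For a critical $\phi$, the letter $e$ occurs in $\phi(xy)$ but not in $\phi(\bp)$.
We compare the suffixes after the last $e$ in three cases, recalling that $T_2=e^\ast b^\ast e^\ast$.
\begin{itemize}
\item Let $e$ occur in both $\phi(x)$ and $\phi(y)$.
Then $j=0$ and $\phi(x),\phi(y)\in e^+$.
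Since $D$ contains the subsequence $x,z_i,y,z_i,x$, each $\phi(z_i)$ is empty.
The suffixes $\phi(\bq\bp)$ and $\phi(\bp\bp)$ are then equal.
\item Let $e$ occur only in $\phi(x)$.
Then $j=0$ and $\phi(x)\in e^+$.
The subsequence $x,y,x,y,x$ forces $\phi(y)=\lambda$.
The suffixes are $\phi(\bp\bq\bp)$ and $\phi(\bp\bp)$.
\item Let $e$ occur only in $\phi(y)$.
Then the first $y$ of $D$ has index greater than $j$, and $\phi(y)\in e^+$.
The subsequence $y,x,y,x$ forces $\phi(x)=\lambda$.
The suffixes are $\phi(\bq\bp)$ and $\phi(\bq\bp\bp)$.
\end{itemize}
In each case the two suffixes have the same $\ini$.
So $M_2$ satisfies~\eqref{second series}.

Let $\Lambda$ be the set of $D$-words whose front $\bu_0$ has content $\con(\bc)$ and satisfies the following conditions:
\begin{itemize}
\item[(a)] for each $i$, the word $\suf_x(\bu_0)(h,z_i)$ begins with $h$;
\item[(b)] for each $i$, the word $\suf_y(\bu_0)(h,z_i)$ begins with $z_i$;
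\item[(c)] the last $x$ of $\bu_0$ precedes the last $y$ of $\bu_0$.
\end{itemize}
The left side of~\eqref{second series} is in $\Lambda$, while the right side violates~(c).
Let $\bu\in\Lambda$, and let $\bu\approx\bv$ be directly deducible from an identity of $\vM_2$ with at most $n$ letters.
It suffices to prove that $\bv\in\Lambda$.
Take $\bu_0$, $\bv_0$ and $Z$ as in Lemma~\ref{L: few letters}, so that $\vM_2$ satisfies $\bu_0\simeq_{D\cap Z}\bv_0$ and hence $\bu_0\simeq_D\bv_0$.
Recall that $\vM_2$ violates $\beta_3$.

If $\bv_0$ violates~(a) for some $i$, then $hz_i\equiv_D^xz_ih$ by Lemma~\ref{L: suffix}(iii).
Since $D\cap\{x,h,z_i\}\preceq\langle x,z_i,x\rangle$, this implies $\beta_3$, a contradiction.
If $\bv_0$ violates~(b) for some $i$, then similarly $hz_i\equiv_D^yz_ih$.
Here $D\cap\{y,h,z_i\}\preceq\langle z_i,y,z_i,y\rangle$, and Lemma~\ref{L: suffix}(i) removes the initial $z_i$.
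We again obtain $\beta_3$.
So $\bv_0$ satisfies~(a) and~(b).

Suppose that $\bv_0$ violates~(c).
Since $m>n$, there is $i$ with $z_i\notin Z$.
In $\bu_0\simeq_{D\cap Z}\bv_0$, substitute a new letter $z$ for both $x$ and $y$, and delete all $z_k$ with $k\ne i$.
The resulting context involves only $z$.
The suffixes after the last $z$ are $\suf_y(\bu_0)(h,z_i)$ and $\suf_x(\bv_0)(h,z_i)$.
The first begins with $z_i$ by~(b), and the second begins with $h$ by~(a).
Lemma~\ref{L: suffix}(iii) gives $hz_i\equiv^z_{\langle z\rangle}z_ih$.
This is $\beta_1$, which implies $\beta_3$, a contradiction.
Thus $\bv\in\Lambda$.
\end{proof}

\subsection{Classification of limit subvarieties of $\vH$}

\begin{theorem}
\label{T: H}
For a subvariety $\vV$ of $\vH$, the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $\vV$ is HFB;
\item[\textup{(ii)}] $\vV\subseteq\vB$ or $\vV\subseteq\vO$;
\item[\textup{(iii)}] $\vV$ contains none of $\vM_1$, $\vM_2$, $\overline{\vM_1}$, $\overline{\vM_2}$.
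\end{itemize}
The four varieties in~\textup{(iii)} are distinct, and they are precisely the limit subvarieties of $\vH$.
\end{theorem}

\begin{proof}
Lemma~\ref{L: known}(i) and Corollary~\ref{C: O} give (ii)\,$\Rightarrow$\,(i).
Propositions~\ref{P: M1} and~\ref{P: M2} and their duals give (i)\,$\Rightarrow$\,(iii).

Assume~(iii), and let $\vV\nsubseteq\vB$.
If $\vV$ satisfies $\rho$, then $\vV\subseteq\vO$.
Otherwise $\vV$ is well-balanced by Lemma~\ref{L: trichotomy}.
Lemma~\ref{L: exclude}(i) and its dual show that $\vV$ satisfies $\beta_3$ and $\overline{\beta_3}$.
Then Lemma~\ref{L: exclude}(ii) and its dual show that $\vV$ satisfies $\gamma$ and $\overline\gamma$.
So~(ii) holds.

By Lemma~\ref{L: which} and its dual, each of the four varieties violates exactly one of $\beta_3$, $\gamma$, $\overline{\beta_3}$, $\overline\gamma$, and different varieties violate different identities.
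So they are pairwise incomparable.
A proper subvariety of one of them therefore satisfies~(iii) and is FB.
Hence all four are limit varieties.
Any limit subvariety of $\vH$ violates~(i), so it contains one of the four and coincides with it.
\end{proof}

\begin{corollary}
Each of the four limit subvarieties of $\vH$ has countably infinitely many subvarieties.
\end{corollary}

\begin{proof}
A limit variety has at most countably many subvarieties.
By duality and Lemma~\ref{L: known}(ii), it suffices to show that $\vE\subseteq\vM_i$.
The variety $\vE$ satisfies $\bw^2\approx\ini(\bw)^2$ for all $\bw$.
So if an identity of $\vM_i$ fails in $\vE$, then two of its corresponding blocks differ in $\ini$.
Deleting all but two suitable block letters in~\eqref{left} and applying the dual of Lemma~\ref{L: rules}(ii), we obtain
$$
(xy)^2t(yx)^2\approx(xy)^2t(xyx)^2.
$$
Substituting $z^2$ for $t$ gives $\beta_0$.
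Then $\vM_i$ satisfies $\beta_3$ and, by Lemma~\ref{L: moves}(iii), also $\gamma$.
This contradicts Lemma~\ref{L: which}.
\end{proof}

\section{Limit varieties of aperiodic monoids}
\label{sec: aperiodic}

We list the fourteen limit varieties known previously.
Their definitions are collected in \cite[Section~2]{GS-25}, whose notation we follow, except that our $\vE$ is denoted there by $\mathbb E^1$.
\begin{itemize}
\item[(1)] The varieties $\mathbb M(\{xzxyty\})$ and $\mathbb M(\{xyzxty,xzytxy\})$ of Jackson~\cite{Jackson}.
\item[(2)] The variety $\mathbb A^1\vee\overline{\mathbb A^1}$ of Zhang and Luo~\cite{Zhang-Luo}.
\item[(3)] The variety $\mathbb J$ of Gusev~\cite{Gusev-20} and its dual.
\item[(4)] The variety $\mathbb K^1$ of Gusev and Sapir~\cite{GS-22} and its dual.
\item[(5)] The variety $\mathbb A^1\vee\vE\{\sigma_2\}$ of Sapir~\cite{Sapir-23} and its dual, where $\sigma_2$ is the identity $xt_1yt_2x^2y^2\approx xt_1yt_2y^2x^2$.
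\item[(6)] The subvarieties $\mathbb J_1$ and $\mathbb J_2$ of $\vP$ found by Gusev, Li and Zhang~\cite{GLZ} and their duals.
\item[(7)] The variety $\mathbb A_0^1\vee\vE\{\sigma_2\}\vee\overline{\vE\{\sigma_2\}}$ of Gusev and Sapir~\cite{GS-25}.
\end{itemize}

\begin{proposition}[{Gusev and Sapir \cite[Section~8 and Lemma~5.1(i)]{GS-25}}]
\label{P: GS}
Every limit variety of aperiodic monoids that is not listed in \textup{(1)--(7)} is contained in $\vH$.\qed
\end{proposition}

The classification now follows.

\begin{theorem}
\label{T: main}
There are exactly eighteen limit varieties of aperiodic monoids: the fourteen varieties in \textup{(1)--(7)} and $\vM_1$, $\vM_2$, $\overline{\vM_1}$, $\overline{\vM_2}$.
A variety of aperiodic monoids is HFB if and only if it contains none of them.
\end{theorem}

\begin{proof}
All monoids in $\vH$ are aperiodic.
By Theorem~\ref{T: H} and Proposition~\ref{P: GS}, it remains only to see that no variety in (1)--(7) lies in $\vH$.
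The generators of the varieties in~(1) and~(4) violate $xtx\approx x^2tx$ or its mirror image.
Each variety in~(2), (5) and~(7) contains a monoid with two idempotents whose product is not idempotent, and so violates $(xy)^2\approx x^2y^2$.
The variety $\mathbb J$ satisfies $x^2y^2\approx y^2x^2$, while $\mathbb J_1$ and $\mathbb J_2$ satisfy $xsxt\approx xsxtx$.
Within $\vH$, either identity implies $xy^2x\approx x^2y^2$.
Since $\vE$ is HFB, no variety in~(3) or~(6) lies in $\vH$.
\end{proof}

\begin{corollary}
\label{C: decidable}
There is an algorithm that decides, given a finite aperiodic monoid, whether the variety it generates is HFB.
\end{corollary}

\begin{proof}
Let $\vV$ be the variety generated by the given monoid.
Its free monoids of finite rank are finite and computable.
Hence one can decide whether a given finite monoid lies in $\vV$.

The fourteen limit varieties outside~(6) are finitely generated.
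This is clear from their definitions once $\mathbb J$ and $\vE\{\sigma_2\}$ are known to be finitely generated, for which see \cite[Theorem~1.1]{Gusev-20} and~\cite{Jackson-Lee,Sapir-23}.
So we can test whether $\vV$ contains any of these fourteen.

By \cite[Theorem~5.11]{GLZ}, the variety $\vV$ contains neither $\mathbb J_1$ nor $\mathbb J_2$ if and only if $\vV\cap\vP$ satisfies one of two explicit finite systems of identities.
This can be tested too, because the free monoids of finite rank in $\vV\cap\vP$ are computable quotients of those in $\vV$.
The duals of $\mathbb J_1$ and $\mathbb J_2$ are treated in the same way.
Now apply Theorem~\ref{T: main}.
\end{proof}

\section*{Appendix. Table of identities}

In the table, $\bd=t_1\bd_1^2\cdots t_l\bd_l^2$ with $\con(\bd_j)=D_j$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
Notation & Identity (up to equivalence within $\vH$)\\
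\hline
$\bu\approx_D\bv$ & $\bu^2\bd\approx\bv^2\bd$\\
$\bu\simeq_D\bv$ & $\bu^2\bd\approx(\bu\bv)^2\bd$\\
$\bp\equiv_D^z\bq$ & $z\bp\br\simeq_Dz\bq\br$, where $\con(\br)=\con(\bp)$\\
$\rho$ & $xsxtx\approx xstx$\\
$\alpha_k$ & $(xy)^2\bd\approx(xyx)^2\bd$, where $D=A_k(x,y)$\\
$\beta_k$ & $(xyzyx)^2\bd\approx(xyzxyx)^2\bd$, where $D=A_k(z,x)$\\
$\gamma$ & $xyzhxyh\,t_1zt_2xt_3y\approx xyzhyxyh\,t_1zt_2xt_3y$\\
\hline
\end{tabular}
\end{center}

\end{document}
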